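# Sampling on spirals at and below the Nyquist rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaming, Negreira and Romero located the Nyquist rate for Fourier sampling along the Archimedes spiral and along concentric circles. Their theorem leaves the critical rate undecided. We give a necessary and sufficient geometric condition at that rate, for every measurable subset of the critical disc. We also determine the conditioning just below the critical rate. With undersampling factor $1+\varepsilon$, the stability margin for functions of variation at most $W$ is $\exp(-\Theta(\varepsilon^2W^4))$, up to constant factors. The previous estimate was a polynomial upper bound.

## 1. Previous work and new results

Write $e_\theta=(\cos\theta,\sin\theta)$ and $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. For an integer $n\ge0$ put
$$\Gamma_n=\{re_\theta:\ r>0,\ r\in n\theta/2\pi+\mathbb Z\}.$$
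Thus $\eta\Gamma_0$ is the family of concentric circles with spacing $\eta$, $\eta\Gamma_1$ is the Archimedes spiral, and $\eta\Gamma_n$ consists of $n$ interleaved spirals.

Let $\|\cdot\|_\Gamma$ be the $L^2$ norm for arc length on $\Gamma$. We say that $\Gamma$ *samples* $\Omega$ if $\|\hat f\|_\Gamma\asymp\|f\|_2$ for all $f\in L^2(\Omega)$. Note that $\eta\Gamma$ samples $\Omega$ if and only if $\Gamma$ samples $\eta\Omega$.

### The critical rate

Let $\Omega=-\Omega$ be a convex body and $n\in\{0,1\}$. The following results are known.

- If $\eta\operatorname{diam}\Omega<1$, then $\eta\Gamma_n$ samples $\Omega$. This is due to Benedetto and Wu [1], who used Beurling's gap theorem.
- If $\eta\operatorname{diam}\Omega>1$, it does not. This is the main theorem of Jaming, Negreira and Romero [2, Theorem A].
- Rashkovskii, Ulanovskii and Zlotnikov [3] characterized sampling on dilated convex curves in the supremum norm, for all convex spectra. In that norm, circles always fail at the critical rate. Their $L^2$ consequences lose a factor $1\pm\varepsilon$ in the spectrum.
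- Jaye, Mitkovski and Vempati [4] gave a sharp sufficient condition for general curves, in the form of a strict density inequality.

None of these decides the case $\eta\operatorname{diam}\Omega=1$ in $L^2$.

Let $D=\{|x|<1/2\}$. For measurable $\Omega\subset D$ define
$$\gamma_\Omega(\theta,h)=h^{-3/2}\,\big|\{x\in D\setminus\Omega:\ |x\cdot e_\theta|>\tfrac12-h\}\big|.$$
Up to constants, this is the proportion of two opposite caps of height $h$ that $\Omega$ omits. The *critical directions* are
$$\Theta_0=\mathbb R,\qquad \Theta_n=\tfrac\pi2+\tfrac\pi n\mathbb Z\quad(n\ge1).$$

**Theorem 1.** *Let $\Omega\subset D$ be measurable and $n\geq 0$. Then $\Gamma_n$ samples $\Omega$ if and only if*
$$\liminf_{\theta\to\theta_*,\ h\downarrow0}\gamma_\Omega(\theta,h)>0\qquad\text{for every }\theta_*\in\Theta_n.\tag{1}$$

This completes Theorem A of [2].

**Corollary 2.** *Let $\Omega=-\Omega$ be a convex body, with width $w(\theta)$ in direction $e_\theta$. Then $\eta\Gamma_n$ samples $\Omega$ if and only if $\eta\operatorname{diam}\Omega\le1$ and*
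$$\liminf_{\theta\to\theta_*,\ t\downarrow0}\ t^{-2}\max_{|\theta'-\theta|\le t}\big(1-\eta w(\theta')\big)>0\qquad\text{for every }\theta_*\in\Theta_n.\tag{2}$$

So at the critical rate all these curves sample symmetric convex polygons and non-circular ellipses, and none samples the disc. Spirals and circles also differ. For $0<b<1/2$, the set $D\cap\{|x_2|\le b\}$ is sampled by $\Gamma_1$ but not by $\Gamma_0$. Its rotation by a right angle is sampled by neither.

### Below the critical rate

Now consider functions on the unit square, and let $\Gamma=\eta\Gamma_n$ with $\eta=(1+\varepsilon)/\sqrt2$. The critical rate is $\varepsilon=0$. The stability margin of a class $\mathcal C$ is
$$A(\Gamma,\mathcal C)=\inf\{\|\hat f\|_\Gamma:\ f\in\mathcal C,\ \|f\|_2=1\}.$$
Let $\mathcal F(W)$ consist of the functions whose variation in the open square is at most $W$. Let $\Sigma_{N,J}$ consist of the combinations of at most $N$ Haar wavelets of levels at most $J$. The best previous bounds known to me are [2, Theorems B and C], for $n=0,1$:
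$$A(\Gamma,\mathcal F(W))\le C(\varepsilon W)^{-1/2}(1+\log^2(\varepsilon W)),\qquad A(\Gamma,\Sigma_{N,J})\le C\varepsilon^{-1}N^{-1/6}\log^4(CN),$$
where $J=C\log(N/\varepsilon)$.

**Theorem 3.** *There are $c,C,\varepsilon_0>0$, depending only on $n$, such that for $0<\varepsilon\le\varepsilon_0$ and all $W>0$,*
$$c\,e^{-C\varepsilon^2W^4}\ \le\ A(\Gamma,\mathcal F(W))\ \le\ C\,e^{-c\varepsilon^2W^4}.$$
*The upper bound holds for all $0<\varepsilon<1$.*

**Corollary 4.** *In the same ranges of $\varepsilon$, for $N\ge1$ and $J\ge3\log_2N$,*
$$c\,e^{-C\varepsilon^2N^2}\le A(\Gamma,\Sigma_{N,J})\le C(\varepsilon N)^{-1/2}\log^{1/4}(2+\varepsilon N).$$

Stability is therefore lost exactly at the orders $W\asymp\varepsilon^{-1/2}$ and $N\asymp\varepsilon^{-1}$. The bounds in [2] show instability only beyond $W\approx\varepsilon^{-1}$ and $N\approx\varepsilon^{-6}$, and give no stability guarantee. I do not claim that the decay rate in Corollary 4 is optimal.

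## 2. Notation

Constants may depend on $n$. We write $F=\hat f$ and $G=\hat g$. Set $a(\theta)=n\theta/2\pi$. Rotating $\Gamma_n$ just adds a constant to $a$. Define a measure on the curve by
$$\int H\,d\mu=\int_0^{2\pi}\sum_{r\in a(\theta)+\mathbb Z,\ r>0}rH(re_\theta)\,d\theta,\qquad Q_n(f)=\int|F|^2d\mu .$$
Arc length equals $(1+n^2/4\pi^2r^2)^{1/2}d\mu$, so
$$Q_n(f)\le\|F\|_{\Gamma_n}^2\le CQ_n(f)+C\|f\|_1^2.\tag{3}$$

The length of $\Gamma_n$ in unit discs is uniformly bounded. The Plancherel–Pólya inequality therefore gives $\|F\|_{\Gamma_n}\le C\|f\|_2$ when $f$ is supported in any unit square. Summing over squares gives
$$\|F\|_{\Gamma_n}\le C\|(1+|x|)^2f\|_2.\tag{4}$$

## 3. Proof of Theorem 1

### 3.1. An exact formula

For $|x|<1$ put
$$K_n(x)=\frac1{4\pi^2}\sum_{m\ne0}\int_0^{2\pi}\frac{e^{-imn\theta}}{(m-x\cdot e_\theta)^2}\,d\theta .$$
Then
$$|K_n(x)|\le K_0(x)=\frac1\pi\sum_{m\ge1}\frac{m}{(m^2-|x|^2)^{3/2}}.\tag{5}$$
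Take $x=re_\theta$ and let $r\uparrow1$. The terms with $|m|\ge2$ have bounded sum. The integrands for $m=\pm1$ have equal, unbounded masses, which concentrate at the angles $\theta$ and $\theta+\pi$. Hence, uniformly in $\theta$,
$$\frac{K_n(re_\theta)}{K_0(re_\theta)}\longrightarrow\sigma(\theta):=\frac{e^{-in\theta}+e^{in(\theta+\pi)}}2.\tag{6}$$
We have $|\sigma|\le1$, with equality exactly on $\Theta_n$.

For a kernel $R$ write $R[f]=\iint R(x,y)f(x)\overline{f(y)}\,dx\,dy$. We regard $K_n$ as the kernel $K_n(x-y)$ on $D\times D$. Let $\varphi(x)=(\frac14-|x|^2)^{-1/2}$ on $D$. It belongs to $L^1$ but not to $L^2$.

**Lemma 5.** *The integral operator $K_0$ satisfies $K_0\varphi=\varphi$ and has norm at most $1$ on $L^2(D)$. For $f\in L^2(D)$,*
$$Q_n(f)=\|f\|_2^2-K_n[f],\tag{7}$$
$$Q_0(f)=\frac12\iint K_0(x-y)\varphi(x)\varphi(y)\Big|\frac{f(x)}{\varphi(x)}-\frac{f(y)}{\varphi(y)}\Big|^2dx\,dy.\tag{8}$$

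Identity (8) is a ground state representation, a device familiar from Hardy inequalities [5].

*Proof.* For $\tau>0$ and real $t,a$, Poisson summation gives
$$\sum_{r\in a+\mathbb Z,\ r>0}re^{-2\pi(\tau+it)r}=\frac1{4\pi^2}\sum_{m\in\mathbb Z}\frac{e^{-2\pi ima}}{(\tau+i(t-m))^2}.$$
Let $f\in L^1(D)$ and $g\in C_c^\infty(D)$. Put $a=a(\theta)$ and $t=(x-y)\cdot e_\theta$, and integrate against $f(x)\overline{g(y)}\,dx\,dy\,d\theta$. The term $m=0$ gives $\int e^{-2\pi\tau|\xi|}F\bar G\,d\xi$. Since $\sup|t|<1$ and $F\bar G$ decays rapidly, we can let $\tau\downarrow0$:
$$\int F\bar G\,d\mu=\int f\bar g-\iint K_n(x-y)f(x)\overline{g(y)}\,dx\,dy.\tag{9}$$

The Fourier transform $\hat\varphi(\xi)=\sin(\pi|\xi|)/|\xi|$ vanishes on $\Gamma_0$. So (9), with $n=0$ and $f=\varphi$, gives $K_0\varphi=\varphi$. Schur's test gives the norm bound. Now (7) follows from (9), (4), (5) and density. Expanding the square gives (8). ∎

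**Lemma 6.** *If $f\in L^2(D)$ and $Q_n(f)=0$, then $f=0$.*

*Proof.* For $n=0$, (8) makes $f$ a multiple of $\varphi\notin L^2$.

For $n\ge1$ and $j\in\mathbb Z$, the entire function $t\mapsto F(te_{2\pi(t-j)/n})$ vanishes for $t>0$, hence identically. Thus $F((a(\theta)+j)e_\theta)=0$ for all $\theta$ and all $j\in\mathbb Z$. But $r\mapsto F(re_\theta)$ is the Fourier transform of an integrable function on $[-\frac12,\frac12]$. By uniqueness of Fourier coefficients it vanishes. ∎

**Lemma 7.** *For $x=(\frac12-h)e_\theta\in D\setminus\{0\}$, with $0<h<\frac12$, put $\gamma(x)=\gamma_\Omega(\theta,h)$. Then*
$$\int\gamma|f|^2\le88\pi\,Q_0(f)\qquad(f\in L^2(\Omega)).$$

*Proof.* Define
$$\kappa(x)=\varphi(x)^{-1}\int_{D\setminus\Omega}K_0(x-y)\varphi(y)\,dy\in[0,1].$$
Keeping in (8) only the pairs with one point outside $\Omega$ gives $\int\kappa|f|^2\le Q_0(f)$.

If $y\in D$ and $y\cdot e_\theta<-(\frac12-h)$, then $\varphi(y)\ge\varphi(x)$ and $1-|x-y|^2\le4h$. So $K_0(x-y)\ge(8\pi h^{3/2})^{-1}$. It follows that
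$$\gamma(x)\le8\pi(\kappa(x)+\kappa(-x)).$$

The kernel $K_0(x+y)$ is positive semidefinite. Indeed, the terms $m$ and $-m$ contribute equally, and for $m\ge1$,
$$(m-(x+y)\cdot e_\theta)^{-2}=\int_0^\infty se^{-ms}e^{sx\cdot e_\theta}e^{sy\cdot e_\theta}ds.$$
Hence the odd part $f_o$ of $f$ satisfies $K_0[f_o]\le0$. Even and odd functions are $Q_0$-orthogonal, so $Q_0(f)\ge Q_0(f_o)\ge\|f_o\|_2^2$. Therefore
$$\int\kappa(-x)|f(x)|^2dx=\int\kappa|f-2f_o|^2\le2\int\kappa|f|^2+8\|f_o\|_2^2\le10\,Q_0(f).$$
Adding the bounds for $\kappa(x)$ and $\kappa(-x)$ proves the lemma. ∎

### 3.2. Sufficiency

Assume (1). We prove
$$Q_n(f)\ge A_0\|f\|_2^2\qquad(f\in L^2(\Omega))\tag{10}$$
for some $A_0\in(0,1]$. By (3) and (4), this suffices.

If (10) fails, there are unit vectors $f_j\in L^2(\Omega)$ with $Q_n(f_j)\to0$. By Fatou's lemma and Lemma 6, they tend weakly to $0$.

Put $\tilde\sigma(re_\theta)=2r\sigma(\theta)$, a continuous function on $\bar D$, and set
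$$R(x,y)=K_n(x-y)-\tilde\sigma(x)K_0(x-y).$$
If $x,y\in D$ and $|x-y|\to1$, then $x+y\to0$ and $|x|\to\frac12$. By (6), for each $\tau>0$ the kernel $R$ is thus the sum of a bounded kernel and one dominated by $\tau K_0$. So $R$ defines a compact operator, and $R[f_j]\to0$. Using (7) and $\|K_0\|\le1$,
$$1=\lim K_n[f_j]\le\liminf\|\tilde\sigma f_j\|_2.$$

The mass of $|f_j|^2$ therefore concentrates near the compact set $\{|\tilde\sigma|=1\}=\{e_\theta/2:\theta\in\Theta_n\}$. By (1), $\gamma$ is bounded below by a positive constant near that set. Hence $\liminf\int\gamma|f_j|^2>0$.

On the other hand, (5) and (7) give $Q_0(|f_j|)\le Q_n(f_j)\to0$. This contradicts Lemma 7 applied to $|f_j|$.

### 3.3. Necessity

Suppose that $\theta_j\to\theta_*\in\Theta_n$, $h_j\to0$ and $\gamma_\Omega(\theta_j,h_j)\to0$. Introduce the affine coordinates
$$x_j(u,v)=(\tfrac12-h_ju)e_{\theta_j}+h_j^{1/2}v\,e_{\theta_j+\pi/2},\tag{11}$$
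with Jacobian $h_j^{3/2}$. In these coordinates the cap $\{x\in D:x\cdot e_{\theta_j}>\frac12-h_j\}$ lies in $P=\{v^2<u<1\}$, and it eventually contains each compact subset of $P$.

Put $z=u-v^2$ and $z'=u'-v'^2$. By (5) and (6), locally uniformly on $P\times P$,
$$h_j^{3/2}K_n\big(x_j(u,v)+x_j(u',v')\big)\to\sigma(\theta_*)\,k_\infty,\qquad k_\infty=\frac1{\pi\,(2z+2z'+(v-v')^2)^{3/2}}.$$

Fix $\tau>0$. We claim that some $g\in C_c(P)$ has $\|g\|_2=1$ and $k_\infty[g]>1-\tau$. We have
$$\int_{\mathbb R} k_\infty\,dv'=\frac1{\pi(z+z')},$$
and this kernel has norm $1$ on $L^2(0,\infty)$ by the sharpness of Hilbert's inequality. Take $g=g_1(z)L^{-1/2}g_2(v/L)$, where $g_1\in C_c(0,\infty)$ is a nearly extremal unit vector, $g_2\in C_c(\mathbb R)$ is a unit vector, and $L$ is large. The quotient $k_\infty[g]/\|g\|_2^2$ is invariant under the dilations $(z,v)\mapsto(t^2z,tv)$, so we can move the support into $P$. This proves the claim.

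Define
$$f_j(x_j(u,v))=2^{-1/2}h_j^{-3/4}g,\qquad f_j(-x_j(u,v))=\sigma(\theta_*)\,2^{-1/2}h_j^{-3/4}g$$
on the two caps, and $f_j=0$ elsewhere. For large $j$ we have $\|f_j\|_2=1$, and $\|f_j\|_1\to0$. Pairs of points in the same cap contribute $O(\|f_j\|_1^2)$ to $K_n[f_j]$. Hence $K_n[f_j]\to k_\infty[g]$. Also,
$$\|f_j-1_\Omega f_j\|_2^2\le\|g\|_\infty^2\,\gamma_\Omega(\theta_j,h_j)\to0.$$
By (7) and (3), $\limsup\|\widehat{1_\Omega f_j}\|_{\Gamma_n}^2\le C\tau$, while $\|1_\Omega f_j\|_2\to1$. Since $\tau$ is arbitrary, $\Gamma_n$ does not sample $\Omega$. ∎

## 4. The upper bound in Theorem 3

The map $f\mapsto\eta^{-1}f(\cdot/\eta)$ preserves both the $L^2$ norm and the variation. We apply this dilation and a rotation, which changes the sampling norm by the factor $\eta^{1/2}\asymp1$. The square becomes
$$\Omega_\varepsilon=\{|x_1|+|x_2|<(1+\varepsilon)/2\},$$
and the curve becomes a rotation $\Gamma$ of $\Gamma_n$. We use this normalization in Sections 4 and 5.

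Put $p(\xi)=|\xi|-a(\arg\xi)$, so that $\Gamma=\{p\in\mathbb Z\}$. Each local branch of $p$ extends holomorphically to $\{\zeta\in\mathbb C^2:|\zeta-\xi|\le|\xi|/4\}$. For $|\xi|\geq1$ and real $y$ with $|y|\le|\xi|/8$, Taylor's formula gives
$$\operatorname{Im}p(\xi+iy)=\frac{y\cdot\xi}{|\xi|}+O\Big(\frac{|y|}{|\xi|}+\frac{|y|^3}{|\xi|^2}\Big).\tag{12}$$

We use the cutoffs of Ehrenpreis and Hörmander [6, §1.4]. Let $S$ be compact, $\ell>0$, and $q\ge2$ an integer. Convolve the indicator of the $\ell/2$-neighbourhood of $S$ with one mollifier of radius $\ell/4$ and with $q$ mollifiers of radius $\ell/(4q)$. We call the result $\psi$ an *$(S,\ell,q)$-cutoff*. It takes values in $[0,1]$, equals $1$ on $S$, and is supported within distance $\ell$ of $S$. Moreover,
$$|\partial^\alpha\psi|\le C_\alpha\ell^{-|\alpha|}\ \text{ for all }\alpha,\qquad |(y\cdot\nabla)^k\psi|\le(Cq|y|/\ell)^k\ \text{ for }k\le q,$$
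with constants independent of $q$.

**Lemma 8 (contour shift).** *There is $b_0>0$ with the following property. Let $|y|\le b_0\ell$, and let $H$ be holomorphic near $\{\xi+ity:\xi\in\operatorname{supp}\psi,\ 0\le t\le1\}$. Put $\Phi(t)=\int_{\operatorname{supp}\psi}|H(\xi+ity)|\,d\xi$. Then*
$$\Big|\int\psi H\Big|\le e^q\Phi(1)+e^{-q}\,q\int_0^1t^{q-1}\Phi(t)\,dt.$$

*Proof.* Let $I(t)=\int\psi(\xi)H(\xi+ity)\,d\xi$. If $b_0$ is small, integration by parts gives $|I^{(k)}(t)|\le(q/e^2)^k\Phi(t)$ for $k\le q$. Expand $I(0)$ about $t=1$ with integral remainder, and use $q!\ge(q/e)^q$. ∎

**Proposition 9.** *Let $0<\varepsilon<1$ and $\lambda\ge C_0\varepsilon^{-2}$, with $C_0$ sufficiently large. Put $v=(\frac12,0)$. There is a smooth $f$, supported in the discs of radius $\varepsilon/3$ about $\pm v$, such that*
$$\|f\|_2=1,\quad\|\nabla f\|_1\le C\lambda^{1/4},\quad\|\nabla f\|_2\le C\lambda,\quad\|F\|_\Gamma+|F(0)|\le Ce^{-c\varepsilon^2\lambda}.$$

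The construction uses two packets of dimensions $\lambda^{-1}\times\lambda^{-1/2}$, the parabolic scaling familiar from the wave equation.

*Proof.* Let $b>0$ be a small constant and $q=\lfloor b\varepsilon^2\lambda/4\rfloor$. Let $\psi$ be an $(S,\lambda/8,q)$-cutoff, where $S$ is the closed disc of radius $\lambda/8$ about $(\lambda,0)$. Put
$$p_1(\xi)=p(\xi)-\xi_1=\frac{\xi_2^2}{|\xi|+\xi_1}-a(\arg\xi),\qquad \hat u_\pm=\psi\,e^{-\xi_2^2/\lambda}e^{\pm i\pi p_1},$$
and $u(x)=u_+(x+v)-u_-(x-v)$. Then
$$\hat u=2i\psi\,e^{-\xi_2^2/\lambda}\sin\pi p$$
vanishes on $\Gamma$ and at $0$.

In the variables $(\xi_1/\lambda,\xi_2/\lambda^{1/2})$, the functions $\hat u_\pm$ form a bounded subset of the Schwartz class. So for every $k$,
$$|u_\pm(x)|+\lambda^{-1}|\nabla u_\pm(x)|\le C_k\lambda^{3/2}(1+\lambda|x_1|+\lambda^{1/2}|x_2|)^{-k}.\tag{13}$$
By Plancherel's theorem, $\|u_\pm\|_2\asymp\lambda^{3/4}$.

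Let $|x|\ge\varepsilon/6$, $s=b\varepsilon\lambda$ and $y=sx/|x|$. The first term of $p_1$ has gradient $O(|\zeta_2|/\lambda)$ at the points $\zeta=\xi+ity$ of Lemma 8, and the second term is bounded there. Thus
$$|\operatorname{Im}p_1(\xi+ity)|\le C+Cts(|\xi_2|+ts)/\lambda.$$
For $H(\zeta)=\exp(-\zeta_2^2/\lambda\pm i\pi p_1(\zeta)+2\pi ix\cdot\zeta)$ and small $b$, this gives
$$|H(\xi+ity)|\le C\exp\Big(-\frac{\xi_2^2}{2\lambda}+\frac{Ct^2s^2}\lambda-2\pi ts|x|\Big)\le C\exp\Big(-\frac{\xi_2^2}{2\lambda}-\frac{ts\varepsilon}2\Big).$$
Lemma 8 yields $|u_\pm(x)|\le C\lambda^{3/2}e^{-c\varepsilon^2\lambda}$. Taking the geometric mean with (13),
$$|u_\pm(x)|\le C\lambda^{3/2}e^{-c\varepsilon^2\lambda}(1+\lambda|x_1|+\lambda^{1/2}|x_2|)^{-10}\qquad(|x|\ge\varepsilon/6).\tag{14}$$

Let $\chi$ be a smooth cutoff that equals $1$ for $|x|\le\varepsilon/6$, is supported in $|x|<\varepsilon/3$, and satisfies $|\nabla\chi|\le C/\varepsilon\le C\lambda$. Define $\tilde u$ like $u$, with $\chi u_\pm$ in place of $u_\pm$. By (13) and (14),
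$$\|\tilde u\|_2\asymp\lambda^{3/4},\quad\|\nabla\tilde u\|_1\le C\lambda,\quad\|\nabla\tilde u\|_2\le C\lambda^{7/4},\quad\|(1+|x|)^2(u-\tilde u)\|_2\le C\lambda^{3/4}e^{-c\varepsilon^2\lambda}.$$
The last norm also controls $\|u-\tilde u\|_1$. By (4), $f=\tilde u/\|\tilde u\|_2$ has the required properties. ∎

Both discs lie in $\Omega_\varepsilon$. If $\varepsilon^2W^4$ is large, take $\lambda=cW^4$ in Proposition 9. Otherwise use a constant function and (4). This proves the upper bound.

## 5. The lower bound in Theorem 3

Let $\varepsilon$ be small. Let $f\in L^2(\Omega_\varepsilon)$ have norm $1$ and variation at most $W$. By the trace theorem, its extension by zero has total variation $V\le C(W+1)$. Put
$$\delta^2=\int|F|^2d\mu,\qquad d\nu=d\mu-d\xi.$$
By (3) it suffices to bound $\delta$ from below, and we may assume $\delta\le1$.

We split $\int|F|^2d\nu$ into three frequency ranges. Theorem 1 controls the low frequencies, the variation controls the high ones, and analytic continuation controls those in between.

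### 5.1. Dyadic estimates

Let $\beta\in C_c^\infty(0,\infty)$ and $\lambda\ge1$. For a measurable set of angles $I$ put
$$k_{\lambda,I}(x)=\int_{\arg\xi\in I}\beta(|\xi|/\lambda)e^{-2\pi ix\cdot\xi}d\nu(\xi).$$
With $\beta_1(r)=r\beta(r)$, Poisson summation on each ray gives
$$k_{\lambda,I}(x)=\lambda^2\sum_{m\ne0}\int_Ie^{-2\pi ima(\theta)}\hat\beta_1\big(\lambda(x\cdot e_\theta-m)\big)\,d\theta.$$
So for $|x|\le3/2$ and every $j\ge2$,
$$|k_{\lambda,I}(x)|\le C_j\lambda^2\int_I\big(1+\lambda\big|1-|x\cdot e_\theta|\big|\big)^{-j}d\theta.\tag{15}$$
The quantity $|1-|x\cdot e_\theta||$ is at least $(1-|x|)_+$. The set of angles where it is at most $t$ has measure $O(\sqrt t)$. For the full circle of angles we obtain
$$|k_\lambda(x)|\le C\lambda^{3/2}(1+\lambda(1-|x|)_+)^{-3}.\tag{16}$$

Fix a smooth nonincreasing function $\rho$ with $\rho=1$ on $[0,1]$ and $\rho=0$ on $[2,\infty)$. Take $\beta(r)=\rho(r)-\rho(2r)$. For dyadic $\lambda$ put
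$$E_\lambda(f)=\int\beta(|\xi|/\lambda)|F|^2d\nu,\qquad E_{\le\lambda}(f)=\int\rho(|\xi|/\lambda)|F|^2d\nu.$$
For every dyadic $L\geq 1$,
$$\delta^2=1+E_{\le L}(f)+\sum_{\lambda>L}E_\lambda(f).\tag{17}$$

We have the two bounds
$$|E_\lambda(f)|\le C\lambda^{3/2}(\varepsilon+\lambda^{-1})^2,\qquad |E_\lambda(f)|\le C\lambda^{-1/2}V^2.\tag{18}$$
For the first, note that $|F|^2$ is the Fourier transform of a function bounded by $1$ and supported in $\overline{2\Omega_\varepsilon}$. The set $\{x\in2\Omega_\varepsilon:|x|\ge1-t\}$ has area at most $C(\varepsilon+t)^2$. Integrating (16) gives the bound. This argument uses only $\|f\|_2\le1$, and it also applies when $\varepsilon=0$.

For the second, write $|F|^2=(2\pi|\xi|)^{-2}\sum_i|\widehat{\partial_if}|^2$. Each $\partial_if$ is a measure of mass at most $V$. Now apply (16) with $r^{-2}\beta(r)$ in place of $\beta$.

### 5.2. Frequencies away from the axes

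**Lemma 10.** *If $\lambda\ge1$ and $48\varepsilon\lambda\le T\le\lambda$, then*
$$\int_{T\le|\xi_1|,|\xi_2|\le\lambda}|F|^2d\xi\le\delta^2+Ce^{-cT^2/\lambda}.$$

*Proof.* We may assume that $T^2/\lambda$, and hence $T$, is large. Let $b>0$ be a small constant, $s=bT\geq1$ and $q=\lfloor bT^2/(48\lambda)\rfloor\geq2$. Let $\psi$ be a $([T,\lambda]^2,T/2,q)$-cutoff. Poisson summation gives
$$\int\psi|F|^2d\nu=\sum_{m\ne0}\int\psi H_m\,d\xi,\qquad H_m(\zeta)=F(\zeta)\overline{F(\bar\zeta)}\,e^{2\pi imp(\zeta)}.$$
We apply Lemma 8 to $H_m$ with $y=\operatorname{sgn}(m)(s,s)$.

On $\operatorname{supp}\psi$ we have $T/2\le|\xi|\le3\lambda$ and
$$\xi_1+\xi_2-|\xi|\ge\tfrac12\min(\xi_1,\xi_2)\ge T/4.$$
So (12) gives, for small $b$ and large $T$,
$$\operatorname{sgn}(m)\operatorname{Im}p(\xi+ity)\ge ts\Big(1+\frac{T/4-C-Cb^2T}{|\xi|}\Big)\ge ts\Big(1+\frac T{24\lambda}\Big).$$
On $\Omega_\varepsilon$ we have $|x\cdot y|\le s(1+\varepsilon)/2$. Plancherel's theorem and Cauchy–Schwarz give
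$$\int|F(\xi+ity)F(\xi-ity)|\,d\xi\le e^{2\pi ts(1+\varepsilon)}.$$
Since $\varepsilon\le T/(48\lambda)$, it follows that
$$\Phi_m(t)\le\exp\Big(-2\pi ts\Big(|m|-1+\frac T{48\lambda}\Big)\Big),\qquad\sum_{m\ne0}\Phi_m(t)\le\frac Ct\,e^{-2\pi tq}.$$
Lemma 8 now yields $|\int\psi|F|^2d\nu|\le Ce^{-q}$.

The other quadrants are treated in the same way, changing the signs of the coordinates of $y$. The four cutoffs have sum at most $1$, so adding the four estimates proves the lemma. ∎

### 5.3. Continuation across an axis

There is an absolute $\alpha\in(0,1)$ with the following property. If $U$ is the Fourier transform of a function in $L^2(-d,d)$ and $T>0$, then
$$\int_{-T}^T|U|^2\le Ce^{CdT}\Big(\int_T^{2T}|U|^2\Big)^\alpha\Big(\int_{\mathbb R}|U|^2\Big)^{1-\alpha}.\tag{19}$$
To see this, rescale to $T=1$. The primitive $\int_1^zU$ is bounded by $\|U\|_{L^2(1,2)}$ on $[1,2]$, and by $Ce^{Cd}\|U\|_2$ on $|z|\le4$. Apply the two-constants theorem in this disc slit along $[1,2]$ to bound the primitive on $|z|\le3$. Cauchy's estimate then gives (19).

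**Lemma 11.** *Let $M$ be sufficiently large, and let $\varepsilon$ be sufficiently small in terms of $M$. Let $X=\varepsilon^2\lambda\ge1$ and*
$$B_\lambda=\{\varepsilon^{3/4}\lambda/4\le|\xi_1|\le2\lambda,\ |\xi_2|\le2\lambda\}.$$
*There is a function $\chi(x_1)$ with values in $[0,1]$, equal to $1$ where $||x_1|-\frac12|\le3\varepsilon$, such that $g=\chi f$ satisfies*
$$\int_{B_\lambda}|G|^2d\xi\le Ce^{CMX}\delta^{2\alpha}+Ce^{-MX}.$$
*The constant $C$ does not depend on $M$.*

*Proof.* Put $T=M\varepsilon\lambda$ and $R=\varepsilon^{3/4}\lambda/8$. For small $\varepsilon$ we have $T\le R$ and $\varepsilon R=\varepsilon^{-1/4}X/8\ge M^2X$.

Let $\chi$ be a one-dimensional $(S,\varepsilon,q)$-cutoff, with $S=\{||x_1|-\frac12|\le3\varepsilon\}$ and $q=\lfloor c_1\varepsilon R\rfloor$. If $c_1$ is small, $q$ integrations by parts give $|\hat\chi(t)|\le C\varepsilon e^{-q}(R/|t|)^q$. Hence
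$$\int_{|t|\ge R}|\hat\chi(t)|\,dt\le Ce^{-cM^2X}.\tag{20}$$

Let $Z=\{T\le|\xi_1|,|\xi_2|\le3\lambda\}$ and $Y=B_\lambda\cap\{|\xi_2|\ge T\}$. If $\xi\in Y$ and $|t|<R$, then $(\xi_1-t,\xi_2)\in Z$. So on $Y$, with convolution in the first variable,
$$G=\hat\chi*(1_ZF)+(1_{|t|\ge R}\,\hat\chi)*(1_{Z^c}F).$$
The first term has $L^2$ norm at most $\|1_ZF\|_2$, because $|\chi|\le1$. Lemma 10, applied with $3\lambda$, and (20) therefore give
$$\int_Y|G|^2\le C(\delta^2+e^{-cM^2X}).$$

By the shape of $\Omega_\varepsilon$, the function $g$ is supported in $|x_2|\le5\varepsilon$. Apply (19) to $G(\xi_1,\cdot)$ with $d=5\varepsilon$, noting that $\varepsilon T=MX$. Integrate in $\xi_1$, using Hölder's inequality and $\|G\|_2\le1$. Together with the bound on $Y$, this gives
$$\int_{B_\lambda}|G|^2\le Ce^{CMX}\big(\delta^{2\alpha}+e^{-c\alpha M^2X}\big).$$
For large $M$ we have $c\alpha M^2\ge(C+1)M$, and the lemma follows. ∎

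### 5.4. Conclusion

Choose dyadic numbers $\lambda_0\in[\varepsilon^{-5/4},2\varepsilon^{-5/4})$ and $\lambda_1\in[\varepsilon^{-2},2\varepsilon^{-2})$.

**Low frequencies.** The critical square $\Omega_0$ meets each cap of height $h$ in area $O(h^2)$, so it satisfies (1). Let $A_0$ be its constant in (10), and put $f_0=1_{\Omega_0}f$. Since $\|f_0\|_2\le1$, (10) and the first bound in (18), with $\varepsilon=0$, give
$$1+E_{\le L}(f_0)\ge A_0-CL^{-1/2}.$$
Also $\|f-f_0\|_1\le C\sqrt\varepsilon$, so $|E_{\le L}(f)-E_{\le L}(f_0)|\le C_L\sqrt\varepsilon$. Finally, (18) gives
$$\sum_{L<\lambda\le\lambda_0}|E_\lambda(f)|\le C(L^{-1/2}+\varepsilon^{1/8}).$$
Taking first $L$ large and then $\varepsilon$ small, we get
$$1+E_{\le\lambda_0}(f)\ge\tfrac34A_0.\tag{21}$$

**High frequencies.** By the second bound in (18), there is a dyadic $\Lambda$ with
$$\lambda_1\le\Lambda\le C(\varepsilon^{-2}+V^4),\qquad\sum_{\lambda>\Lambda}|E_\lambda(f)|\le\tfrac18A_0.\tag{22}$$

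**Middle frequencies.** We treat the scales in $(\lambda_0,\lambda_1]$ as one block. Put
$$\omega_{\lambda_1}(\xi)=\sum_{\lambda_0<\lambda'\le\lambda_1}\beta(|\xi|/\lambda'),\qquad\omega_\lambda(\xi)=\beta(|\xi|/\lambda)\quad(\lambda_1<\lambda\le\Lambda).$$
Let $\mathcal K=\{|\xi_2|\le|\xi_1|\}$. Each $\omega_\lambda$ takes values in $[0,1]$, and $\mathcal K\cap\operatorname{supp}\omega_\lambda\subset B_\lambda$. For each block take $g$ from Lemma 11. Since $\mu\ge0$,
$$\int_{\mathcal K}\omega_\lambda|F|^2d\nu\ge-\int_{B_\lambda}|G|^2d\xi+\int_{\mathcal K}\omega_\lambda(|F|^2-|G|^2)\,d\nu.\tag{23}$$

The function $f-g$ is supported in $|x_1|\le\frac12-3\varepsilon$. Therefore $|F|^2-|G|^2=(F-G)\bar F+G\,\overline{(F-G)}$ is the Fourier transform of a function of bounded $L^1$ norm supported in
$$|x_1|\le1-\tfrac52\varepsilon,\qquad|x_1|+|x_2|\le1+\varepsilon.$$
For such $x$, for $e_\theta\in\mathcal K$, and for small $\varepsilon$,
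$$|x\cdot e_\theta|\le(1-\tfrac52\varepsilon)|\cos\theta|+\tfrac72\varepsilon|\sin\theta|\le1-\varepsilon.$$
By (15) with $j=14$, the last terms in (23), summed over all blocks, have absolute value at most
$$C\sum_{\lambda'>\lambda_0}\lambda'^2(\varepsilon\lambda')^{-14}\le C\varepsilon.$$

The complementary cone is treated by exchanging the coordinates. Summing the bounds of Lemma 11 over the blocks gives
$$\sum_{\lambda_0<\lambda\le\Lambda}E_\lambda(f)\ge-C\varepsilon-Ce^{-M}-Ce^{CM\varepsilon^2\Lambda}\delta^{2\alpha}.\tag{24}$$

Now fix $M$ large and then $\varepsilon_0$ small. From (17), (21), (22) and (24),
$$\delta^2+Ce^{C\varepsilon^2\Lambda}\delta^{2\alpha}\ge A_0/2.$$
Since $\delta\le1$ and $\varepsilon^2\Lambda\le C(1+\varepsilon^2W^4)$, we conclude that $\delta\ge ce^{-C\varepsilon^2W^4}$. Theorem 3 is proved. ∎

For circles, some restriction on $\varepsilon$ is necessary. If $\varepsilon>\sqrt2-1$, then $\bar D\subset\Omega_\varepsilon$. A mollification of $\varphi$ is then a smooth function supported in $\Omega_\varepsilon$ whose Fourier transform vanishes on $\Gamma_0$.

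## 6. Proofs of the corollaries

**Proof of Corollary 2.** Rescale to $\eta=1$. If $\operatorname{diam}\Omega>1$, then $\Omega$ contains discs about two points $\pm e_\theta/2$. After a rotation, Proposition 9 with $\lambda\to\infty$ shows that sampling fails. If $\operatorname{diam}\Omega\le1$, then $\Omega\subset\bar D$, and it remains to show that (1) and (2) are equivalent.

Suppose that $t$ is small and that $1-w(\theta')\ge2ct^2$ for some $|\theta'-\theta|\le t$, where $0<c\le1$. The cap of height $ct^2$ in direction $\theta'$ then misses $\Omega$. It has area at least $c't^3$ and lies in the cap of height $3t^2$ in direction $\theta$. Thus (2) implies (1).

Conversely, suppose that $\max_{|\theta'-\theta_j|\le t_j}(1-w(\theta'))=o(t_j^2)$, where $\theta_j\to\theta_*\in\Theta_n$ and $t_j\to0$. Put $h_j=t_j^2/4$. For each $v\in[-1,1]$, the body $\Omega$ has a point in a cap of height $o(h_j)$ in direction $\theta_j+2vh_j^{1/2}$. In the coordinates (11), these points converge to $(v^2,v)$. By convexity, $\Omega$ eventually contains $x_j(S)$ for each compact $S\subset P$. By symmetry, $\gamma_\Omega(\theta_j,h_j)\to0$, so (1) fails. ∎

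**Proof of Corollary 4.** The $L^2$-normalized planar Haar wavelets have uniformly bounded variation. A unit vector in $\Sigma_{N,J}$ therefore has variation at most $C\sqrt N$, and Theorem 3 gives the lower bound.

For the upper bound we may assume, by (4), that $\varepsilon N$ is large. We use a theorem of Cohen, DeVore, Petrushev and Xu [7, Theorem 8.2], as in [2]. It states that a mean-zero function of variation $V$ on the unit square is within $CVN^{-1/2}$, in $L^2$, of a combination of $N$ Haar wavelets.

Take $f$ from Proposition 9, transported to the unit square, with $\lambda=C_1\varepsilon^{-2}\log(\varepsilon N)$ and $C_1$ large. Then $\lambda\le CN^2$ and
$$\|F\|_\Gamma+\Big|\int f\Big|\le C(\varepsilon N)^{-1/2}.$$
Let $f^\circ=f-\int f$ on the square, and let $f_N$ be its $N$-term approximation. Let $P_J$ be the orthogonal projection onto the wavelets of level at most $J$. Poincaré's inequality on dyadic squares gives
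$$\|f^\circ-P_Jf^\circ\|_2\le C2^{-J}\|\nabla f\|_2\le C/N.$$
Hence
$$\|f-P_Jf_N\|_2\le\Big|\int f\Big|+\frac CN+C\lambda^{1/4}N^{-1/2}\le C(\varepsilon N)^{-1/2}\log^{1/4}(\varepsilon N).$$
This is at most $1/2$ when $\varepsilon N$ is large. Normalizing $P_Jf_N\in\Sigma_{N,J}$ and applying (4) to $f-P_Jf_N$ finishes the proof. ∎
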